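# Thermal Conductivity of the Quantum Fermi-Pasta-Ulam Chain: Effective Phonons and Rigorous Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the Kubo thermal conductivity of the quantum Fermi-Pasta-Ulam $\beta$ chain at arbitrary temperature and anharmonicity, with no assumption on relaxation times. The basic bound resembles the effective phonon formula, with the empirical nonlinearity replaced by an imaginary-time correlation of the stress. In the classical regimes it yields the powers $T^{-1}$ and $T^{1/4}$. In the quantum regime we prove $\kappa\ge c_\eta T^{-2+\eta}$ for every $\eta>0$. The conductivity of the infinite chain therefore diverges as $T\to0$, whereas quantum self-consistent phonon theory predicts an *umklapp* peak followed by a fall to zero.

---

Heat conduction in insulating lattices is commonly described by the Debye formula

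$$\kappa=\sum_k C_kv_k^2\tau_k ,\tag{1}$$

which involves the specific heat, velocity and relaxation time of each phonon. Effective phonon theories supply the first two quantities but not the third. Li and Li [1] postulated $\tau_k^{-1}\propto\epsilon\omega_k$, where $\epsilon$ is the anharmonic fraction of the potential energy. This leads to

$$\kappa\propto C_V\sqrt\alpha/\epsilon ,\tag{2}$$

where $C_V$ is the specific heat and $\alpha$ an effective spring constant.

He, Buyukdagli and Hu [2] evaluated Eq. (2) for the Fermi-Pasta-Ulam $\beta$ (FPU-$\beta$) chain and recovered the laws $T^{-1}$ and $T^{1/4}$ seen in classical simulations [3]. They also extended the calculation to the quantum chain. There they found that $\kappa$ passes through a peak and vanishes as $T\to0$.

Simulations and kinetic theory now indicate that the classical conductivity grows with the length as $N^{2/5}$ [4,5]. The corresponding current decay has been proved for the linearized phonon Boltzmann equation [6], and the quantum chain has been treated perturbatively [7]. Less is known rigorously about the Hamiltonian dynamics. Memory-matrix bounds require a small perturbation and regularity of the unperturbed correlations [8]. Prosen [9] bounded high-temperature diffusion constants of spin chains by quadratically extensive operators. Doyon [10] extended this idea to products of conserved densities, under assumptions on space-time clustering. We know of no nonperturbative lower bound for the quantum FPU chain, or of any control of its conductivity as $T\to0$.

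In the present study we obtain such bounds from the Kubo formula. The use of a quadratic trial observable follows Refs. [9,10] and the variational bounds for stochastic chains [11]. Two steps are new. We reduce the bound to an imaginary-time correlation function, so that no hypothesis on real-time dynamics is needed. We then estimate this function at low temperature for any strength of the quartic coupling.

## I. EFFECTIVE PHONONS AND LOWER BOUNDS

The Hamiltonian is

$$H=\sum_{x=1}^N\Big[\frac{p_x^2}{2}+V(r_x)\Big],\qquad V(r)=\frac K2r^2+\frac\lambda4r^4,\qquad r_x=q_{x+1}-q_x,\tag{3}$$

with $K,\lambda>0$. We set $k_B=1$ and $\beta=1/T$. The chain is a ring at zero tension: $q_{N+1}=q_1+L$, and the Gibbs weight is integrated over the conserved length $L$ and total momentum. The heat current is

$$J=-\sum_x\pi_xV'(r_x),\qquad \pi_x=\tfrac12(p_x+p_{x+1}).\tag{4}$$

Write $A(\tau)=e^{\tau H}Ae^{-\tau H}$, and let $(A,B)=T\int_0^\beta\langle A^\dagger(\tau)B\rangle d\tau$ be the Kubo-Mori product. With $J_t=e^{iHt/\hbar}Je^{-iHt/\hbar}$, the conductivity is

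$$\kappa_N(z)=\frac{\beta^2}{N}\int_0^\infty e^{-zt}(J,J_t)\,dt,\qquad \kappa=\liminf_{z\downarrow0}\,\liminf_{N\to\infty}\kappa_N(z).\tag{5}$$

The value $\kappa=\infty$ is allowed.

Let $R=\sum_xr_x$, $w_x=V'(r_x)-\alpha r_x$ and $W=\sum_xw_x$, and define

$$\alpha=\lim_{N\to\infty}\frac{NT}{\langle R^2\rangle},\qquad \Gamma(\tau)=\lim_{N\to\infty}\frac{\langle W(\tau)W(0)\rangle}{N},\qquad \sigma^2=\beta\,\Gamma(\beta/2).\tag{6}$$

Classically $\alpha=K+\lambda\langle r^4\rangle/\langle r^2\rangle$, which is the effective phonon constant used in Ref. [2]. Equation (6) extends it to the quantum chain, and $W$ is the part of the stress that the effective spring leaves out.

We will prove the following statements for all $K,\lambda,\hbar>0$. At every temperature,

$$\kappa\ \ge\ \frac{\alpha}{2\sigma}\ \ge\ \frac{K^{5/2}}{12\lambda\,(T+2\hbar\sqrt K/\pi)} .\tag{7}$$

At high temperature,

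$$\liminf_{T\to\infty}\frac{\kappa}{(\lambda T)^{1/4}}\ \ge\ \frac1{2\sqrt{\mu(3\mu^2-1)}}\approx1.0,\tag{8}$$

where $\mu\approx0.676$ is the second moment of the density proportional to $e^{-r^4/4}$. Our main result is that for every $\eta>0$ there is $c_\eta=c_\eta(K,\lambda,\hbar)>0$ such that

$$\kappa\ \ge\ c_\eta\,T^{-2+\eta}\qquad\text{for }0<T\le\hbar\sqrt K .\tag{9}$$

Equations (7) and (8) are derived in this section and Eq. (9) in the next. We use units $K=\hbar=1$, in which $\lambda$ stands for $\hbar\lambda/K^{3/2}$, temperature is measured in units of $\hbar\sqrt K$, and $\kappa$ in units of $\sqrt K$.

We begin with the path integral. Let $\nu$ be the law of a Brownian loop $b(\tau)$ of period $\beta$ and zero time average. Imaginary-time correlations of the stretches are given by

$$r_x(\tau)=\bar r_x+b_{x+1}(\tau)-b_x(\tau),\qquad \text{weight }\ e^{-\sum_x\int_0^\beta V(r_x)d\tau}\prod_xd\bar r_x\,\nu(db_x).\tag{10}$$

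This measure is invariant under translations, reflections and $r\to-r$. Since $r^4$ is convex, it obeys the Poincaré inequality $\mathrm{Var}\,F\le\langle\|DF\|^2\rangle$ (see the appendix). Here $D$ is the gradient for the norm $\sum_x\int(\delta r_x^2+\delta\dot b_x^2)d\tau$.

Integrating out $\bar r_x$ gives a transfer operator on $L^2(\nu)$ with kernel

$$t(b,b')=\int d\bar r\,\exp\Big[-\int_0^\beta V(\bar r+b'-b)\,d\tau\Big].\tag{11}$$

The kernel is symmetric, bounded and strictly positive. By the Perron-Frobenius-Jentzsch theorem its top eigenvalue is simple and exceeds all others in modulus. Inserting a polynomial in the stretch of one bond gives another Hilbert-Schmidt kernel. At fixed $\beta$, therefore, cumulants of such polynomials converge as $N\to\infty$ and are summable over the bonds, uniformly in $N$ and in the imaginary times. In particular, the limits in Eq. (6) exist.

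The sum $R$ does not depend on $\tau$. Integration by parts in $\bar r_x$ gives $\sum_x\langle V'(r_0(\tau))r_x(0)\rangle=T$, and in the infinite chain

$$\sum_x\langle r_x(\tau)r_0(0)\rangle=\frac T\alpha,\qquad \sum_x\langle w_x(\tau)r_0(0)\rangle=0,\qquad \int_0^\beta\Gamma\,d\tau=\langle V''\rangle-\alpha .\tag{12}$$

The Poincaré inequality applied to $R$ gives $\alpha\ge1$. By the spectral representation, $\Gamma(\tau)$ is a positive mixture of the functions $\cosh\omega(\tau-\beta/2)$. Hence $\Gamma(\tau)\ge\Gamma(\beta/2)\ge0$.

We now introduce the trial observable. Let $\varphi(x)=e^{-\delta|x|}$, with $|x|$ the distance on the ring, and let $\psi(x)=[\varphi(x+1)-\varphi(x-1)]/2$. Put

$$F=-\sum_{x,x'}\varphi(x-x')\pi_xr_{x'},\qquad Y=i[H,F]=\sum_{x,x'}\psi(x-x')\,w_xr_{x'} .\tag{13}$$

The operator $F$ is Hermitian because $\varphi$ is even. The formula for $Y$ follows from $\dot\pi_x=[V'(r_{x+1})-V'(r_{x-1})]/2$ and $\dot r_x=p_{x+1}-p_x$. The terms $p_xp_{x'}$ and $\alpha r_xr_{x'}$ cancel because $\psi$ is odd.

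The Liouvillian $\mathcal L=[H,\cdot\,]$ is self-adjoint for the Kubo-Mori product, and

$$NT^2\kappa_N(z)=\Big(J,\frac{z}{z^2+\mathcal L^2}J\Big).$$

Define $\theta(\omega)>0$ by $\theta^2=(\beta\omega/2)/\sinh(\beta\omega/2)$. Expanding in energy eigenstates shows that $(Y,\theta(\mathcal L)^2Y)=\langle Y(\beta/2)Y(0)\rangle$. Since $\theta\le1$, the Cauchy-Schwarz inequality gives

$$|(J,\theta F)|^2\le NT^2\kappa_N(z)\Big[z\,(F,F)+z^{-1}\langle Y(\beta/2)Y(0)\rangle\Big].\tag{14}$$

Moreover $1-\theta\le\beta|\omega|/2$, so that

$$|(J,F)-(J,\theta F)|\le\tfrac\beta2\,(J,J)^{1/2}(Y,Y)^{1/2}.\tag{15}$$

We claim that, when $N\to\infty$ and then $\delta\to0$ at fixed $T$,

$$\frac{(J,F)}N=T^2+o(1),\quad \frac{(F,F)}N\le\frac{T^2+o(1)}{\alpha\delta},\quad \frac{\langle Y(\tau)Y(0)\rangle}{N}=\delta\Big[\frac T\alpha\Gamma(\tau)+o(1)\Big],\tag{16}$$

the last uniformly in $\tau$.

To obtain the first two relations, consider $A=\frac12\sum_x(p_xf_x+f_xp_x)$ with $f_x$ polynomial in the stretches. In $H-hA$, the field $hf$ is a vector potential, accompanied by the scalar potential $-h^2|f|^2/2$. Expand the Feynman-Kac-Itô formula [12] to second order in $h$, first for bounded $f$ and then by approximation. For two such operators this gives

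$$\beta^2(A,A')=\beta\langle f\cdot f'\rangle-\langle I_fI_{f'}\rangle,\qquad I_f=\sum_x\oint f_x\circ db_x .\tag{17}$$

In particular $(A,A)\le T\langle|f|^2\rangle$ and $\langle I_f^2\rangle\le\beta\langle|f|^2\rangle$.

For $J$ and $F$ the fields are

$$f^J_x=-\tfrac12[V'(r_x)+V'(r_{x-1})],\qquad f^F_x=-\tfrac12[(\varphi*r)_x+(\varphi*r)_{x-1}].$$

Thus $(J,J)=O(N)$. The bound on $(F,F)$ follows from Eq. (12) and $\sum\varphi^2\sim1/\delta$. Dominated convergence gives $\langle f^J\cdot f^F\rangle/N\to T$.

It remains to control the stochastic integral $I_{f^F}=-\sum_x\oint(\psi*b)_x\circ db_x$. It has zero mean by reversal of $\tau$, and its variation is $-2\sum_x\oint(\psi*b)_x\,d\delta b_x$. Two applications of the Poincaré inequality give

$$\langle I_{f^F}^2\rangle\le4N\beta\,\langle(\psi*b)_0^2\rangle\le\tfrac13N\beta^2\sum\psi^2=O(N\delta).$$

The last term of Eq. (17) is therefore $O(N\sqrt\delta)$ for the pair $J,F$. This proves the first relation in Eq. (16).

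For the third relation, note that $\langle Y\rangle=0$ by reflection. Since $\sup|\psi|=O(\delta)$, the fourth cumulant contributes $O(N\delta^2)$. The two remaining pairings contribute, per site,

$$\sum_{x,x'}\Psi(x-x')\Big[\langle w_x(\tau)w_0\rangle\langle r_{x'}(\tau)r_0\rangle-\langle w_x(\tau)r_0\rangle\langle r_{x'}(\tau)w_0\rangle\Big],$$

where $\Psi(x)=\sum_{x'}\psi(x')\psi(x'+x)$. The function $\Psi/\delta$ is bounded and tends pointwise to $1$. Equation (12) then completes the proof of Eq. (16).

In particular $(Y,Y)=O(N\delta)$, so the error in Eq. (15) is negligible. Choose $\delta=z/\sigma'$ with a fixed $\sigma'>0$, and take $N\to\infty$ and then $z\to0$ in Eq. (14). We obtain

$$\kappa\ge\frac{\alpha}{\sigma'+\sigma^2/\sigma'} .$$

Optimizing over $\sigma'$ gives the first inequality in Eq. (7).

To make it explicit, note that by Eq. (12) the choice $c=\alpha$ minimizes the variance per site of $\sum_x\int[V'(r_x)-cr_x]d\tau$. Apply the Poincaré inequality with $c=\langle V''\rangle$, and then to $r^2$ and $r$. This gives

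$$\sigma^2\le\int_0^\beta\Gamma\,d\tau\le\mathrm{Var}\,V''(r)\le36\lambda^2\gamma^2,\tag{18}$$

where $\gamma$ is the value of $\langle r^2\rangle$ in the harmonic chain,

$$\gamma=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\Big|\sin\frac k2\Big|\coth\Big(\beta\Big|\sin\frac k2\Big|\Big)\le T+\frac2\pi .$$

Together with $\alpha\ge1$, this proves the second inequality in Eq. (7).

For $T\to\infty$, rescale $r$ by $(T/\lambda)^{1/4}$ and $\tau$ by $\beta$. The loops then enter Eq. (11) with the factor $\lambda^{1/4}T^{-3/4}$, and the harmonic term with the factor $(\lambda T)^{-1/2}$. By dominated convergence, the rescaled kernels converge in Hilbert-Schmidt norm to the constant kernels of the classical quartic chain. The limiting top eigenvalue is isolated, so

$$\alpha\sim\sqrt{\lambda T}/\mu,\qquad \langle V''\rangle\sim3\mu\sqrt{\lambda T}.$$

Equation (8) follows from $\sigma^2\le\langle V''\rangle-\alpha$.

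## II. QUANTUM REGIME

Equation (7) already prevents $\kappa$ from vanishing as $T\to0$. The estimate (18) is wasteful in this limit, however, because it counts zero-point fluctuations. The parameter $\epsilon$ of Eq. (2) counts them too. The quantity $\sigma$ retains only frequencies of order $T$ and below, and we now prove that

$$\sigma^2\le C\,T^{4-8\eta}\qquad(0<\eta\le1/2)\tag{19}$$

for small $T$. From here on, $C$ depends only on $\lambda$, $\eta$ and any moment index that appears. Equations (7) and (19) imply Eq. (9) after $\eta$ is renamed.

On a finite ring let $W_c=\sum_x[V'(r_x)-cr_x]$ and $\Gamma_c(\tau)=\langle W_c(\tau)W_c(0)\rangle/N$, and put $\sigma_N^2=\beta\min_c\Gamma_c(\beta/2)$. We fix

$$N=\lceil\beta^6\rceil,\qquad m=\beta^{-1+\eta}.$$

The first estimate proved in the appendix is that this ring is long enough:

$$|\sigma^2-\sigma_N^2|\le\beta^{-4}.\tag{20}$$

Call a wave long if $\hat k=2|\sin(k/2)|\le m$, and short otherwise. Let $X^<$ denote the entire imaginary-time paths of the long waves. Conditioning on $X^<$ splits the correlation as $\Gamma_c=\Gamma^>+\Gamma_c^<$. Here $N\Gamma^>$ is the mean conditional covariance, and $N\Gamma^<_c$ is the correlation of the conditional means.

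The short waves have a gap of order $m$. This leads to the second estimate,

$$|\Gamma^>(\tau)|\le C\,e^{-m\min(\tau,\beta-\tau)/4}.\tag{21}$$

The conditional mean of the stress is an odd function of the long waves, and its linear part can be removed by the choice of $c$. One expects the remainder to be cubic in a field of amplitude $m$ and correlation area $m^{-2}$. The third estimate makes this precise. For a suitable $c$ and all Matsubara frequencies $\omega_n=2\pi nT$,

$$0\le\int_0^\beta\cos(\omega_n\tau)\,\Gamma^<_c(\tau)\,d\tau\le C\beta^{4\eta}m^4 .\tag{22}$$

Equations (21) and (22) are proved with discretized imaginary time, uniformly in the time step.

Now take $j=\lceil3/\eta\rceil$. The function $\sin^{2j}(\pi\tau/\beta)$ is a combination of the $\cos\omega_n\tau$ with $|n|\le j$, and the moduli of its coefficients sum to one. Equations (21) and (22) give

$$\min_c\int_0^\beta\sin^{2j}\Big(\frac{\pi\tau}\beta\Big)\Gamma_c(\tau)\,d\tau\le Cm^{-1}(m\beta)^{-2j}+C\beta^{4\eta}m^4\le C\beta^{-4+8\eta}.\tag{23}$$

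The integral is a quadratic polynomial in $c$. As the time step tends to zero its coefficients converge, and the leading one has a positive limit. Hence Eq. (23) also holds in continuous time. There $\Gamma_c(\tau)\ge\Gamma_c(\beta/2)$, so the left side is at least a positive constant times $\sigma_N^2$. With Eq. (20), this proves Eq. (19).

It is instructive to compare the result with Eq. (2). The bound $\alpha/2\sigma$ has the same form, with $C_V/\epsilon$ replaced by $\sqrt\alpha/2\sigma$. In the quantum calculation of Ref. [2], the specific heat vanishes at low temperature while $\epsilon$ stays positive, which produces the peak. The quantity $\sqrt\alpha/2\sigma$ instead grows at least as $T^{-2+\eta}$.

The calculation of Ref. [2] used a weak on-site potential and set aside the dependence on size. Equation (9) shows that its vanishing behavior does not hold for the Kubo conductivity of the infinite unpinned chain. It does not exclude a peak in a finite or pinned sample.

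## III. SUMMARY

We have bounded the Kubo conductivity of the quantum FPU-$\beta$ chain from below by $\alpha/2\sigma$, a ratio of two equilibrium quantities. The bound holds at every temperature and coupling, and it turns the classical laws $T^{-1}$ and $T^{1/4}$ into inequalities with explicit constants. At low temperature the conductivity is at least $c_\eta T^{-2+\eta}$, so it diverges as $T\to0$.

These are lower bounds only. The conductivity is expected to be infinite at every fixed temperature [4], and we have not proved this. The power counting behind Eq. (22) suggests that $\sigma$ is of order $T^2$, so a stronger result would probably require real-time information.

## APPENDIX: ESTIMATES FOR THE PATH INTEGRAL

### 1. Discretization and convexity

Replace imaginary time by a periodic lattice of step $\Delta\le1$. By the Trotter approximation, correlation functions converge as $\Delta\to0$. Let $\Lambda$ be the set of points $y=(x,\tau)$, and write $\int dy=\Delta\sum_y$ and $|\Lambda|=N\beta$. We denote the lattice derivatives by $\nabla$ and $\partial_\tau$.

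The fields $X=(r,u)$ with $u=\partial_\tau b$ form a subspace $\mathcal G$ of $L^2(\Lambda;\mathbb R^2)$, whose norm is written $\|\cdot\|$. Their weight is $e^{-S}$ with $S=\int[V(r)+u^2/2]dy$. The Hessian of $S$ is the restriction to $\mathcal G$ of

$$\mathsf A=\mathrm{diag}(a,1),\qquad a=V''(r)\ge1 .$$

Although $a$ is unbounded, the quartic potential satisfies $(V''')^2\le12\lambda a$.

We write $\|\cdot\|_p$ for the $L^p$ norm in probability, and $\mathrm{Ent}f=\langle f\ln f\rangle-\langle f\rangle\ln\langle f\rangle$. We use two standard facts about a density $e^{-S}$ on a Euclidean space.

(a) If $S''\ge1$, then [13,14]

$$\mathrm{Var}\,F\le\langle\|DF\|^2\rangle,\qquad \mathrm{Ent}\,F^2\le2\langle\|DF\|^2\rangle .\tag{A1}$$

Marginals inherit $S''\ge1$, and Eq. (A1) persists for products with Wiener measure. The second inequality implies $\|F-\langle F\rangle\|_p\le C_p\big\|\,\|DF\|\,\big\|_p$ for $p\ge2$ [15]. Combined with the entropy inequality, it also gives

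$$\langle\ell^2F^2\rangle\le C\|D\ell\|^2\,\langle F^2+\|DF\|^2\rangle\tag{A2}$$

for a centered linear function $\ell$.

(b) If $S$ is uniformly convex, then $\mathrm{Cov}(F,F')=\langle(DF,v)\rangle$ [16]. Here the vector field $v$ solves

$$\mathcal E(v,v')\equiv\langle S''(v,v')+(Dv,Dv')\rangle=\langle(DF',v')\rangle\quad\text{for all }v' .\tag{A3}$$

Let $Z^r$ be the first component of $Z\in\mathcal G$, and let $Z_k$ be the part of $Z$ with wave number $k$. The lattice Matsubara frequencies are at least $4T|n|$ in modulus. The Cauchy-Schwarz inequality in $n$ therefore gives

$$|Z^r(k,\tau)|^2\le\Big(T+T\sum_{n\ne0}\frac{\hat k^2}{\hat k^2+16T^2n^2}\Big)\|Z_k\|^2\le(T+\hat k)\|Z_k\|^2 .$$

For $T\le1$, summation over $k$ and interpolation yield

$$\sum_xZ^r(x,\tau)^2\le3\|Z\|^2,\qquad \|Z^r\|_{L^q(\Lambda)}\le\sqrt3\,\|Z\|\quad(2\le q\le\infty).\tag{A4}$$

By (a), all moments of $r(y)$ are then bounded uniformly in $\beta$, $N$ and $\Delta$.

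Decompose $\mathcal G=\mathcal G^<\oplus\mathcal G^>$ into long and short waves. Write $r^<(y)=(G_1(y),X)$ with $G_1(y)\in\mathcal G^<$. There are at most $Nm$ long wave numbers, so the norm of this vector satisfies

$$|G_1(y)|^2\le m(T+m)\le2m^2 .\tag{A5}$$

### 2. Decay of correlations

Both Eq. (20) and Eq. (21) follow by inserting exponential weights in Eq. (A3), as in the Combes-Thomas method [17].

*Proof of Eq. (21).* Condition on $X^<$, and use the short-wave displacements as coordinates, with the $L^2(\Lambda)$ metric. Then

$$S''(v,v')=\int(a\nabla v\nabla v'+\partial_\tau v\,\partial_\tau v')\,dy,\qquad \|\nabla v\|\ge m\|v\| .$$

Take $F'=\sum_xV'(r(x,0))$ and $\chi=m\min(\tau,\beta-\tau)/4$. Test Eq. (A3) with $v'=e^{2\chi}v$, and put $\tilde v=e^\chi v$. The weight affects only the term containing $\partial_\tau$, and

$$\mathcal E(v,e^{2\chi}v)\ge\mathcal E(\tilde v,\tilde v)-\tfrac18m^2\langle\|\tilde v\|^2\rangle\ge\tfrac12\mathcal E(\tilde v,\tilde v).$$

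The right side of Eq. (A3) is $\langle\sum_xa\nabla\tilde v(x,0)\rangle$. By Eq. (A4), it follows that $\mathcal E(\tilde v,\tilde v)\le C\langle\sum_xa(x,0)^2\rangle$.

The conditional covariance at separation $\tau$ equals $e^{-\chi(\tau)}\langle\sum_xa\nabla\tilde v(x,\tau)\rangle$. Applying Eq. (A4) again and averaging over $X^<$ proves Eq. (21).

*Proof of Eq. (20).* On a ring of any length, use the coordinates $(\bar r_x,b_x)$ with the metric $|v|^2=\sum_x|v_x|^2$, where

$$|v_x|^2=\beta\bar v_x^2+\int(\partial_\tau v_x)^2d\tau .$$

In this metric $S''\ge1$, and $r(y)$ has squared Lipschitz constant at most $3\beta$. Let $F'$ be a smooth function, with bounded gradient, of finitely many Fourier coefficients of $b_0$. Take $\chi_x=\beta^{-2}|x|$ and $\tilde v=e^\chi v$.

Now the weight affects only the potential term. Let $\tilde\xi_x$ be the variation of $r_x$ produced by $\tilde v$, and put $d=\chi_{x+1}-\chi_x$. In $\mathcal E(v,e^{2\chi}v)$, the factor multiplying $a$ is

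$$\big[\tilde\xi_x+(e^{-d}-1)\tilde v_{x+1}\big]\big[\tilde\xi_x+(e^{d}-1)\tilde v_{x+1}\big]\ge\tfrac12\tilde\xi_x^2-2\beta^{-4}\tilde v_{x+1}(\tau)^2 .$$

We have $\tilde v_x(\tau)^2\le\beta|\tilde v_x|^2$. By Eq. (A2), the negative term therefore contributes at most

$$C\beta^{-4}\beta^3\langle|\tilde v|^2+|D\tilde v|^2\rangle\le C\beta^{-1}\mathcal E(\tilde v,\tilde v).$$

For large $\beta$ this can be absorbed, giving $\langle|\tilde v|^2\rangle\le C\langle|DF'|^2\rangle$. Thus the covariance of $F'(b_0)$ and $F'(b_x)$ is $O(e^{-|x|/\beta^2})$, uniformly in the length and in $\Delta$.

Such functions are dense. By the spectral theorem, all eigenvalues of the kernel (11) other than the top one, $t_0$, are at most $t_0e^{-1/\beta^2}$ in modulus.

Restricting $\bar r$ to $[0,1]$ and using Jensen's inequality gives $t_0\ge\iint t\,d\nu\,d\nu\ge e^{-C\beta^3}$. After division by $t_0$, the kernel and its required polynomial insertions thus have Hilbert-Schmidt norms at most $e^{C\beta^3}$.

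In a two-point function on the ring, replace the transfer operators on the longer arc by the projection on the top eigenvector, and do the same in the normalization. For $N=\lceil\beta^6\rceil$, the error is at most $e^{C\beta^3-\beta^4/3}$, even after summation over the bonds. The same bound holds for the tail $|x|\ge N/2$ in the infinite chain. Finally,

$$\sigma_N^2=\beta\Gamma_0(\beta/2)-\alpha_N,\qquad \alpha_N=\frac{NT}{\langle R^2\rangle}\in[1,\langle a\rangle],$$

and the same formula holds in the limit $N\to\infty$. This proves Eq. (20).

### 3. Response of the short waves

For a background $\zeta:\Lambda\to\mathbb R$, put $r=\zeta+r^>$ and define

$$\mathcal F(\zeta)=-\ln\int_{\mathcal G^>}\exp\Big\{-\int\Big[V(r)+\tfrac12(u^>)^2\Big]dy\Big\}\,dX^> .$$

At $\zeta=r^<$, the derivative $\delta\mathcal F/\delta\zeta(y)$ is the conditional mean of $V'(r(y))$.

Let $\Pi$ be the orthogonal projection on $\mathcal G^>$, and let $\mathsf B_s$ be a Brownian motion in that space. We sample the short waves by the auxiliary dynamics

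$$dX_s^>=-\Pi\big(V'(r_s),u_s^>\big)\,ds+\sqrt2\,d\mathsf B_s,\qquad s\in\mathbb R .$$

Uniform convexity makes this dynamics contracting. Solutions started in the remote past converge exponentially, together with their $\zeta$-derivatives, to a stationary solution. We take $\zeta=r^<$, with $X^<$ drawn from its marginal. Then $(X^<,X_s^>)$ has law $e^{-S}$ at each $s$.

Every $\zeta$-derivative of $X^>$ solves an equation of the form

$$\dot Z=-\Pi(\mathsf A_sZ+fe),\qquad e=(1,0).\tag{A6}$$

Its propagator from time $s<0$ to time $0$ has norm at most $e^s$. With $[Z]_p=\langle\|Z\|^p\rangle^{1/p}$, stationarity therefore gives

$$[Z]_p\le[f]_p .\tag{A7}$$

We vary $\zeta$ along two vector-valued fields: $G_0(y)=(\cos\omega_n\tau,\sin\omega_n\tau)$ and $G_1(y)$. Each has constant norm $|G|$, contains only long waves, and is covariant under translations. The response of the stretch is $\rho=G+Z^r$, where $Z$ solves Eq. (A6) with $f=aG$. We claim that

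$$\|\rho(y)\|_p\le C|G|\qquad\text{for every }p\ge2 .\tag{A8}$$

The proof adapts the logarithmic Sobolev argument developed for correctors in stochastic homogenization [18].

*Preliminary bounds.* With $\xi=Ge+Z$, Eq. (A6) gives

$$\frac d{ds}\|Z\|^2+(Z,\mathsf AZ)+(\xi,\mathsf A\xi)=\int a|G|^2dy .\tag{A9}$$

Averaging gives $\|\rho\|_2^2\le\langle a\rangle|G|^2$. Orthogonality of long and short waves gives $\|\rho\|_2\ge|G|$. Equations (A4) and (A7) give the crude bound

$$\|\rho\|_p\le C|\Lambda|^{1/2}|G| .\tag{A10}$$

*Sensitivity.* Shift $X^<$ by $g\in\mathcal G^<$ and $d\mathsf B_s$ by $h_s\,ds$. Let $Z'$ and $\delta r$ be the resulting variations of $X^>$ and $r$. The identity (A9) holds with $G$ replaced by $g^r$, with the additional term

$$2\sqrt2\,(Z',h_s)\le\tfrac12\|Z'\|^2+4\|h_s\|^2$$

on the right. Multiplying by $e^{s/2}$ and integrating, we find

$$\int_{-\infty}^0ds\,e^{s/2}\int a_s(\delta r_s)^2dy\le M\Big(\|g\|^2+\int\|h_s\|^2ds\Big),\tag{A11}$$

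where

$$M=4+\int_{-\infty}^0e^{s/2}M_s\,ds,\qquad M_s=\sup_{g\in\mathcal G^<,\ \|g\|=1}\int a_s(g^r)^2dy .$$

The variation of $Z$ solves Eq. (A6) with $f=V'''\delta r\,\rho$. Hence, at time $0$,

$$\delta\rho(y)=-\int_{-\infty}^0ds\int dy'\,k_s(y,y')\,(V'''\delta r\,\rho)_s(y'),$$

where $k_s$ is the stretch-stretch block of the propagator. By Eq. (A4), the integral of $k_s^2$ over either argument is at most $3e^{2s}$.

The Cauchy-Schwarz inequality, Eq. (A11) and $(V''')^2\le12\lambda a$ now show that

$$\big\|D|\rho(y)|\big\|^2\le12\lambda MQ(y),\qquad Q(y)=\int_{-\infty}^0ds\,e^{-s/2}\int dy'\,k_s(y,y')^2|\rho_s(y')|^2 .\tag{A12}$$

Here $D$ is the gradient in $(X^<,\mathsf B)$. The kernel $e^{-s/2}k_s^2$, integrated over $s$ and either argument, has mass at most $2$. Apply Jensen's inequality to $Q^{p/2}$, integrate over $y$, and use stationarity and translation invariance. This yields

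$$\|Q\|_{p/2}\le2\|\rho\|_p^2 .\tag{A13}$$

*Control of $M$.* Let $P$ project onto the wave numbers $|k|\le\pi m$, which include all those present in $(g^r)^2$. Then $\int a(g^r)^2=\int(Pa)(g^r)^2$. Hölder's inequality and Eq. (A4) give

$$M_s\le\langle a\rangle+3\|Pa_s-\langle a\rangle\|_{L^p(\Lambda)} .$$

The convolution kernel of $P$ satisfies $\sum_xP(x)^2\le2m$. By Eq. (A4),

$$\|D(Pa)(x,\tau)\|^2\le C\sum_{x'}P(x-x')^2r(x',\tau)^2 ,$$

so (a) implies $\|Pa(y)-\langle a\rangle\|_p\le C\sqrt m$. With $M_*=5+2\langle a\rangle$, we obtain

$$\langle(M-M_*)_+^2\rangle\le\langle(M-M_*+1)_+^p\rangle\le C|\Lambda|\,m^{p/2}.\tag{A14}$$

Since $p$ is arbitrary, the left side decays faster than every power of $\beta$.

*Proof of Eq. (A8).* Apply Eq. (A1) to $|\rho(y)|^{p/2}$. Equations (A12) and (A13) give

$$\mathrm{Ent}|\rho|^p\le6\lambda p^2\langle M|\rho|^{p-2}Q\rangle\le12\lambda p^2\Big[M_*\|\rho\|_p^p+\|(M-M_*)_+\|_2\,\|\rho\|_{2p}^p\Big].$$

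By Eqs. (A10) and (A14), the last product is at most $C|G|^p\le C\|\rho\|_p^p$. Therefore

$$\frac d{dp}\ln\|\rho\|_p=\frac{\mathrm{Ent}|\rho|^p}{p^2\|\rho\|_p^p}\le C,$$

with a constant locally bounded in $p$. Integration from $p=2$ proves Eq. (A8).

### 4. Variance of the conditional stress

Define

$$\Phi(X^<)=\int dy\,G_0(y)\Big[\frac{\delta\mathcal F}{\delta\zeta(y)}(r^<)-c\,r^<(y)\Big].$$

The integral in Eq. (22) equals $\langle|\Phi|^2\rangle/|\Lambda|$.

Since $\Phi$ is odd, $\langle\Phi\rangle=0$ and $\langle D^2\Phi\rangle=0$. By translation invariance, the mean Hessian of $\mathcal F$ maps $G_0$ to a Fourier mode with $k=0$ and the same frequency. For $\omega_n\ne0$ this mode is orthogonal to every stretch field, because $R$ does not depend on $\tau$. For $\omega_n=0$ it is a constant, which we cancel by the choice of $c$. Thus $\langle D\Phi\rangle=0$ as well. Three applications of the Poincaré inequality give

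$$\langle|\Phi|^2\rangle\le\langle\|D^3\Phi\|^2\rangle ,\tag{A15}$$

with the Hilbert-Schmidt norm on the right.

Let $\partial_0$ and $\partial_1$ denote $\zeta$-derivatives along $G_0$ and $G_1$. By symmetry of the fourth derivative of $\mathcal F$, the tensor $D^3\Phi$ is the average over $\mathsf B$ of

$$\int dy\,G_1(y)\otimes\partial_0\partial_1\partial_1V'(r(y)).$$

The map $f\mapsto\int G_1f\,dy$ is a contraction. Hence

$$\langle\|D^3\Phi\|^2\rangle\le\big[\partial_0\partial_1\partial_1V'(r)\big]_2^2 .\tag{A16}$$

The higher responses $\rho_{il}$ and $\rho_{011}$ are the first components of solutions $Z_{il}$ and $Z_{011}$ of Eq. (A6). Up to the order of tensor factors, their sources are

$$f_{il}=V'''\rho_i\rho_l,\qquad f_{011}=V''''\rho_0\rho_1\rho_1+V'''(\rho_0\rho_{11}+2\rho_1\rho_{01}),$$

and $\partial_0\partial_1\partial_1V'=f_{011}+a\rho_{011}$. Equations (A5), (A7) and (A8) give, for every $p$,

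$$[Z_{01}]_p\le Cm|\Lambda|^{1/2},\qquad [Z_{11}]_p\le Cm^2|\Lambda|^{1/2}.$$

To estimate the remaining products, let $f$ be a field with $\|f(y)\|_q\le C_qc_f$ for all $q$ and $y$. Hölder's inequality and Eq. (A4) give $\|fZ^r\|\le\sqrt3\,\|f\|_{L^q(\Lambda)}\|Z\|$. Since $|\Lambda|\le2\beta^7$, taking $q$ large yields

$$[fZ^r]_p\le C\beta^\eta c_f\,[Z]_{2p}.$$

Applying this with $f=V'''\rho_0$ and $f=V'''\rho_1$ shows that $[f_{011}]_p\le C\beta^\eta m^2|\Lambda|^{1/2}$. By Eq. (A7), the same bound holds for $Z_{011}$. One more application, with $f=a$, gives

$$\big[\partial_0\partial_1\partial_1V'(r)\big]_2\le C\beta^{2\eta}m^2|\Lambda|^{1/2}.$$

Together with Eqs. (A15) and (A16), this proves Eq. (22).
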